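\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}
\title{Ensemble learning of extensively many linear perceptrons;\\ Exact on-line learning rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study on-line learning of an $N$-dimensional linear teacher by $K$ linear perceptrons that see the same examples and do not interact. For fixed $K$ and independent initial weights, the ensemble is known to reduce the generalization error by at most a factor of two. We show that for $K=\kappa N$ the optimal combination increases the decay exponent itself, and that it can be computed from the examples alone. For isotropic Gaussian inputs we obtain the error for all $N$ and $K$. It tends to $\frac12(1-\kappa)e^{-t/(1-\kappa)}$ after $tN$ steps, and no linear coupling of the students does better. For any input distribution, the rate per example is at least the mean of the $K$ smallest eigenvalues of the normalized input covariance. For anisotropic Gaussian inputs we determine the exponent exactly by a variational formula, which also gives the whole Lyapunov spectrum of the learning rule. The ensemble removes slow input modes without being told where they are.
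\end{abstract}
\maketitle

\section{Introduction}

Ensemble learning seeks a better predictor by combining several learning machines. In on-line learning its benefit has been studied with statistical mechanics, taking the input dimension $N$ to infinity before the number of students $K$.

Urbanczik \cite{Urb} showed that, for $K\ll N$, an ensemble of simple perceptrons can be imitated by one student with a modified rule. He asked for better ways of using a large state space. Hara and Okada \cite{HO} solved the linear case. After $m=tN$ examples, independently initialized students give the error
\begin{equation}
\epsilon_g=\tfrac12\left(1+\tfrac1K\right)e^{-t},
\label{HO}
\end{equation}
so the ensemble gains at most a factor of two. They also found that the optimal weights for combining the students (parallel boosting) are constant in time. Later work treated nonlinear students \cite{MHO}, mutual learning \cite{HY}, and averaging over time, which gains a factor of four in a noisy model \cite{MO}. Combinations of a fixed number of adaptive filters have also been studied \cite{Kozat}.

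The same learning rule is known as the randomized Kaczmarz method. Its classical rate is the smallest eigenvalue of the normalized input covariance \cite{SV}. Affine projection \cite{OU}, block methods \cite{DR,DNRY} and momentum \cite{LW} improve on this, but their rate bounds still vanish with that eigenvalue. Ke and Luo \cite{KL} remove small eigenvalues by augmenting the method with an approximate kernel built from the structure of the matrix. The idea of minimizing the Euclidean error exactly over an affine hull comes from Gearhart--Koshy acceleration, where the hull is formed by successive iterates of one run \cite{Rieger}.

In this paper $K$ may be proportional to $N$. The students still learn independently, and only their combination is changed. For isotropic inputs we replace Eq.~(\ref{HO}) by a formula that is exact for all $N$, $K$ and $m$ (Theorem \ref{iso}). Affine projection reaches the same rate by storing examples. We show that uncoupled students reach it too, and that it is optimal among coupled rules.

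For anisotropic inputs the ensemble can do much better than affine projection. Theorem \ref{any} replaces the smallest eigenvalue in the bound of Ref.~\cite{SV} by the mean of the $K$ smallest. Theorem \ref{main} gives the exact exponent for Gaussian inputs. When a fraction of the modes has a small variance $\ell$, the learning time drops from at least of order $1/\ell$ to $O(\log(1/\ell))$ (Proposition \ref{sep}).

We use the standard relation between volumes and Lyapunov exponents. It has produced exact spectra for products of isotropic \cite{Newman} and of correlated Gaussian matrices \cite{Forrester}, where rotation invariance makes successive volume changes independent. That independence fails for anisotropic inputs, and to our knowledge the spectrum found here is new.

\section{Model}

\subsection{Network structure and ensemble output}

Let $1\le K<N$. On input $\bm x\in\mathbb R^N$ the teacher returns $v=\bm B\cdot\bm x$, and student $k$ returns $u_k=\bm J^k\cdot\bm x$. Unless stated otherwise, $\bm B\sim\mathcal N(0,I)$ and the inputs are independent with law $\mathcal N(0,\Sigma/N)$. Here $\tr\Sigma=N$, and the eigenvalues $\lambda_i$ of $\Sigma$ lie in $[\lambda_{\min},\lambda_{\max}]\subset(0,\infty)$. We write $\hat{\bm x}=\bm x/|\bm x|$.

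The ensemble returns $\sum_kC_ku_k$, where the real weights $C_k$ sum to one. With $\bar{\bm J}=\sum_kC_k\bm J^k$, its generalization error is
\begin{equation}
\epsilon_g=\frac1{2N}(\bar{\bm J}-\bm B)^T\Sigma(\bar{\bm J}-\bm B).
\end{equation}
The symbol $\E$ averages over the teacher, the initial vectors and the examples.

\subsection{Learning algorithm}

At step $m$ every student receives the same new example $(\bm x,v)$ and moves to
\begin{equation}
\bm J^k(m+1)=\bm J^k(m)+(v-u_k)\,\bm x/|\bm x|^2 .
\label{rule}
\end{equation}
For $|\bm x|=1$ this is the rule of Ref.~\cite{HO}. We initialize with $K$ additional examples, setting $\bm J^k(0)=\sqrt N\,\bm x(-k)$. The initial vectors are then independent with law $\mathcal N(0,\Sigma)$. For $\Sigma=I$ this is the homogeneous initial condition of Ref.~\cite{HO}.

With this choice each student knows its overlap $b_k=\bm B\cdot\bm J^k$ with the teacher, because
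\begin{equation}
b_k(0)=\sqrt N\,v(-k),\qquad b_k(m+1)=b_k(m)+(v-u_k)\,v/|\bm x|^2 .
\end{equation}
We choose the weights that minimize
\begin{equation}
\sum_{k,l}C_kC_l\,\bm J^k\cdot\bm J^l-2\sum_kC_kb_k=|\bar{\bm J}-\bm B|^2-|\bm B|^2 .
\label{weights}
\end{equation}
The left side involves neither $\bm B$ nor $\Sigma$. Learning costs $O(KN)$ operations per example, and the weights are found from one linear system of size $O(K)$ when a prediction is needed.

\section{Theory}

\subsection{Generalization error}

Let $\rho(m)$ be the distance from $\bm B$ to the affine hull of the students. Then
\begin{equation}
\frac{\lambda_{\min}}{2N}\rho^2\le\epsilon_g\le\frac{\lambda_{\max}}{2N}\rho^2 .
\label{sandwich}
\end{equation}
The lower bound holds for all weights, and the upper bound for the weights (\ref{weights}).

Equation (\ref{rule}) multiplies each $\bm J^k-\bm B$ by $T=I-\hat{\bm x}\hat{\bm x}^T$. Let $A=T(m-1)\cdots T(0)$, which is a contraction. Suppose the initial vectors are independent with law $\mathcal N(0,\Gamma)$. Their mean is independent of their differences. The differences span a subspace distributed as the range of $\Gamma^{1/2}Z$, where $Z$ is an $N\times(K-1)$ standard Gaussian matrix. If $Q$ projects onto the orthogonal complement of the range of $A\Gamma^{1/2}Z$, then in distribution
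\begin{equation}
\rho=|QA(\bm g-\bm B)|,\qquad \bm g\sim\mathcal N(0,\Gamma/K),
\label{rho}
\end{equation}
with $A$, $Z$, $\bm g$ and $\bm B$ independent.

The next lemma shows that rule (\ref{rule}) makes the best possible use of each new direction.

\begin{lemma}\label{step}
Let $\mathcal H$ be an affine subspace, $\bm B+\bm e$ its point nearest to $\bm B$, and $Q$ the projection onto the vectors orthogonal to $\mathcal H$. Let $\mathcal H'$ be the image of $\mathcal H$ under Eq.~(\ref{rule}). If $Q\bm x\neq0$, then
\begin{equation}
\mathrm{dist}(\bm B,\mathcal H')^2=\mathrm{dist}(\bm B,\mathcal H+\mathbb R\bm x)^2=|\bm e|^2-\frac{(\bm e\cdot\bm x)^2}{|Q\bm x|^2}.
\end{equation}
\end{lemma}

\pf Adding $\bm x$ to $\mathcal H$ adds the orthogonal direction $Q\bm x$, and $Q\bm e=\bm e$. This gives the second equality. The rule projects along $\bm x$ onto the hyperplane $\{\bm J:(\bm J-\bm B)\cdot\bm x=0\}$, so $\mathcal H'$ is the intersection of $\mathcal H+\mathbb R\bm x$ with that hyperplane. The point of $\mathcal H+\mathbb R\bm x$ nearest to $\bm B$ already lies in the hyperplane. \eop

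\subsection{Dynamics of order parameters}

When $K$ is proportional to $N$, the small fluctuations of the $O(K^2)$ overlaps affect the optimal weights at leading order. We therefore use other order parameters. In the eigenbasis of $\Sigma$, for $S\subset\{1,\dots,N\}$, put
\begin{equation}
w_S(m)=\E\det\,(AA^T)_{SS}.
\end{equation}
For $i\in S$ and $j\notin S$, let $S^{ij}$ be $S$ with $i$ replaced by $j$.

\begin{lemma}\label{closed}
On the sets of size $n$ we have $w(m)=L_n^m\bm 1$. Here $L_n$ is the symmetric matrix whose only nonzero entries are
\begin{equation}
(L_n)_{SS}=\E\Big(\sum_{j\notin S}\hat x_j^2\Big)^2,\qquad (L_n)_{S,S^{ij}}=\E\,\hat x_i^2\hat x_j^2 .
\end{equation}
\end{lemma}

\pf The minor $t_{SU}=\det T_{SU}$ equals $\sum_{j\notin S}\hat x_j^2$ if $U=S$, equals $\pm\hat x_i\hat x_j$ if $U=S^{ij}$, and vanishes otherwise. Let $Y_{SS'}=\E\det(AA^T)_{SS'}$, so that $Y(0)=I$. The Cauchy--Binet formula gives
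\[
Y_{SS'}(m+1)=\sum_{U,U'}\E[t_{SU}t_{S'U'}]\,Y_{UU'}(m).
\]
If $i$ belongs to exactly one of $S$ and $S'$, then $t_{SU}t_{S'U}$ is odd in $x_i$ and has mean zero. Hence $Y$ stays diagonal, and its diagonal evolves by $L_n$. \eop

The case $n=1$ is the normalized form of the familiar mean-square recursion for adaptive filters \cite{HS}.

Let $\theta_n$ be the largest eigenvalue of $L_n$. Its unit Perron vector has entries in $[0,1]$, so $\theta_n^m\le\bm 1^TL_n^m\bm 1\le\binom Nn\theta_n^m$. Expanding a determinant in principal minors gives, for every $\gamma>0$,
\begin{equation}
\max_n\gamma^{-n}\theta_n^m\le\E\det(I+AA^T/\gamma)\le2^N\max_n\gamma^{-n}\theta_n^m .
\label{annealed}
\end{equation}

\subsection{Thermodynamic limit}\label{limit}

Let $N\to\infty$ with $\lambda_{\min}$ and $\lambda_{\max}$ fixed, and assume that the empirical law of the $\lambda_i$ converges to $\nu$. Then $\int\lambda\,d\nu=1$. For a measurable profile $\pi(\lambda)\in[0,1]$ define
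\begin{gather}
a[\pi]=\int\lambda(1-\pi)\,d\nu,\qquad s[\pi]=\int\lambda\sqrt{\pi(1-\pi)}\,d\nu,\\
r(\kappa)=\sup\Big\{\sqrt{a[\pi]^2+s[\pi]^2}\;:\;\int\pi\,d\nu=\kappa\Big\}.
\label{r}
\end{gather}
For $c\in[0,1]$ and real $\zeta$, put $\bar c=\sqrt{1-c^2}$ and
\begin{equation}
D=\sqrt{\lambda^2-2c\lambda\zeta+\zeta^2},\qquad M(c,\zeta)=\frac12\Big(c+\zeta+\int D\,d\nu\Big).
\end{equation}

\begin{lemma}\label{dual}
The function $r$ is concave and continuous on $[0,1]$, positive on $[0,1)$, and
\begin{equation}
r(\kappa)=\inf_\zeta\,\max_{0\le c\le1}\,[M(c,\zeta)-\kappa\zeta].
\label{minmax}
\end{equation}
\end{lemma}

\pf We have $\sqrt{a^2+s^2}=\max_c(ca+\bar cs)$. For fixed $c$, the functional $ca+\bar cs$ is concave in $\pi$, and
\[
\max_{0\le\pi\le1}\big[c\lambda(1-\pi)+\bar c\lambda\sqrt{\pi(1-\pi)}+\zeta\pi\big]=\tfrac12(c\lambda+\zeta+D).
\]
Lagrange duality gives $r(\kappa)=\max_c\inf_\zeta[M-\kappa\zeta]$ for $0<\kappa<1$. Since $M$ is concave in $c$ and convex in $\zeta$, the minimax theorem yields Eq.~(\ref{minmax}). At the endpoints, weak duality and the limits $\zeta\to\mp\infty$ give the values $r(0)=1$ and $r(1)=0$. An infimum of affine functions that is finite on $[0,1]$ is concave and continuous there. The constant profile gives $r^2\ge1-\kappa$. \eop

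\begin{lemma}\label{meanfield}
For every real $\mu$,
\begin{equation}
\lim_{N\to\infty}\max_n\Big[\frac{\mu n}N+\log\theta_n\Big]=\Omega(\mu):=\max_{0\le\kappa\le1}[\mu\kappa+2\log r(\kappa)].
\end{equation}
\end{lemma}

\pf Put $a_S=N^{-1}\sum_{j\notin S}\lambda_j$. Let $L_n^0$ have the entries $a_S^2$ and $\lambda_i\lambda_j/N^2$ in place of those of $L_n$. We can write $\hat x_i^2=\lambda_iz_i^2/(N|\bm x|^2)$ with standard Gaussian $z_i$. Now $|\bm x|^2\to1$ in $L^2$, and its negative moments stay bounded because $|\bm x|^2\ge\lambda_{\min}\sum_iz_i^2/N$. Hence the diagonal entries of $L_n-L_n^0$ are $o(1)$ and the other entries are $o(N^{-2})$, uniformly. Summing rows gives $\max_n\|L_n-L_n^0\|\to0$, so it suffices to treat $L_n^0$. Its row sums equal $a_S$, so its norm is at most one.

\emph{Lower bound.} We use a product state of the kind introduced for pairing Hamiltonians \cite{BCS}. For continuous $\pi$, let $\pi_i=\pi(\lambda_i)$ and
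\[
\psi_S=\prod_{i\in S}\sqrt{\pi_i}\,\prod_{j\notin S}\sqrt{1-\pi_j}.
\]
This is a unit vector indexed by all subsets. With $L^0=\bigoplus_nL_n^0$,
\[
\psi^TL^0\psi=\sum_S\psi_S^2a_S^2+\frac1{N^2}\sum_{i\ne j}\lambda_i\lambda_j\sqrt{\pi_i(1-\pi_i)\pi_j(1-\pi_j)}\ \ge\ a[\pi]^2+s[\pi]^2-o(1).
\]
Under the weights $\psi_S^2$, the size $|S|$ has variance at most $N/4$. So the blocks with $|n-\sum_i\pi_i|>N^{3/4}$ contribute $o(1)$. Some remaining block must have $\theta_n\ge a[\pi]^2+s[\pi]^2-o(1)$. Continuous profiles are dense in $L^1(\nu)$, where $a$ and $s$ are continuous. The lower limit is therefore at least $\Omega(\mu)$.

\emph{Upper bound.} By passing to subsequences, it suffices to show that $n/N\to\kappa$ implies $\limsup\theta_n\le r(\kappa)^2$. Fix $\varrho>r(\kappa)$. Let $M_N$ be $M$ with $\nu$ replaced by the empirical law. It converges to $M$ uniformly in $c$. By Lemma \ref{dual} there are $\zeta$ and $\delta>0$ such that, for large $N$ and all $c$,
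\[
M_N(c,\zeta)-\zeta n/N\le\varrho-\delta .
\]
For $c<1$, let $D_i$ be $D$ at $\lambda=\lambda_i$ and define the positive numbers
\[
g_i(c)=\frac{D_i+\zeta-c\lambda_i}{\bar c\lambda_i},\qquad\text{so that}\qquad\frac1{g_i(c)}=\frac{D_i-\zeta+c\lambda_i}{\bar c\lambda_i}.
\]
Put $\alpha_S=N^{-1}\sum_{i\in S}\lambda_i/g_i$ and $\alpha_S'=N^{-1}\sum_{j\notin S}\lambda_jg_j$. Both $c\lambda_i+\bar c\lambda_ig_i/2$ and $\zeta+\bar c\lambda_i/(2g_i)$ equal $(c\lambda_i+\zeta+D_i)/2$. Summing over $i$ shows that every $S$ of size $n$ satisfies
\begin{equation}
c\,a_S+\tfrac12\bar c\,(\alpha_S+\alpha_S')=M_N(c,\zeta)-\zeta n/N\le\varrho-\delta .
\label{key}
\end{equation}
Letting $c\uparrow1$ gives $a_S\le\varrho-\delta$, so $c_S=a_S/\varrho$ lies in $[0,1-\delta/\varrho]$. At $c=c_S$, Eq.~(\ref{key}) gives $(\alpha_S+\alpha_S')/2\le\varrho\,\bar c$. Hence
\begin{equation}
a_S^2+\alpha_S\alpha_S'\le\varrho^2\qquad\text{at }c=c_S .
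\label{row}
\end{equation}

For $S'=S^{ij}$, let $h_{SS'}$ be $g_j/g_i$ evaluated at $c=(c_S+c_{S'})/2$. Then $h_{SS'}h_{S'S}=1$. For any vector $\psi$ we have $2\psi_S\psi_{S'}\le h_{SS'}\psi_S^2+h_{S'S}\psi_{S'}^2$, and therefore
\[
\psi^TL_n^0\psi\le\sum_S\psi_S^2\Big[a_S^2+\frac1{N^2}\sum_{i\in S,\,j\notin S}\lambda_i\lambda_jh_{S,S^{ij}}\Big].
\]
The functions $\log g_i$ are uniformly Lipschitz on $[0,1-\delta/\varrho]$, and $|c_S-c_{S'}|=O(1/N)$. So the bracket equals $a_S^2+(1+O(1/N))\alpha_S\alpha_S'$ at $c=c_S$. By Eq.~(\ref{row}), $\limsup\theta_n\le\varrho^2$. \eop

We now pass from averages to typical values. Let $t=m/N$, and let $\sigma_1\ge\dots\ge\sigma_N$ be the singular values of $A$. The finite-time Lyapunov exponents are $\xi_j=-t^{-1}\log\sigma_j^2\in[0,\infty]$. Define
\[
F(\mu)=\frac1N\sum_j\max(\mu-\xi_j,0).
\]

\begin{lemma}\label{typical}
Fix $\mu$ and $t>0$. With probability tending to one as $N\to\infty$, $|F(\mu)-\Omega(\mu)|\le1/t$.
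\end{lemma}

\pf Let $\gamma=e^{-\mu t}$ and $\Phi=\log\det(I+AA^T/\gamma)$. Varying one $\hat{\bm x}$ changes $A$ by
\[
dA=-A_2\,(d\hat{\bm x}\,\hat{\bm x}^T+\hat{\bm x}\,d\hat{\bm x}^T)\,A_1,
\]
where $A_1$ and $A_2$ are contractions. We have $d\Phi=2\,\tr[A^T(\gamma+AA^T)^{-1}dA]$ and $\|A^T(\gamma+AA^T)^{-1}\|\le1/(2\sqrt\gamma)$. Thus $|d\Phi|\le2|d\hat{\bm x}|/\sqrt\gamma$.

Write $\hat{\bm x}=\Sigma^{1/2}\bm u/|\Sigma^{1/2}\bm u|$, with $\bm u$ uniform on the unit sphere. In each of the $m$ independent vectors $\bm u$, the function $\Phi$ is Lipschitz for the geodesic distance with constant $\omega=2\sqrt{\lambda_{\max}/(\gamma\lambda_{\min})}$. An $\omega$-Lipschitz function $f$ on this sphere obeys $\log\E e^{\tau(f-\E f)}\le\tau^2\omega^2/(2(N-2))$ for all real $\tau$ \cite{Ledoux}. Applying this to the successive conditional expectations of $\Phi$ gives
\[
\log\E e^{\tau(\Phi-\E\Phi)}\le\frac{\tau^2\omega^2m}{2(N-2)}.
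\]
The right side is bounded in $N$. Hence $(\Phi-\log\E e^\Phi)/N\to0$ in probability.

By Eq.~(\ref{annealed}) and Lemma \ref{meanfield}, $\Phi/(Nt)-\Omega(\mu)$ then lies in $[0,\log2/t]$, up to an error that tends to zero in probability. Since $0\le\log(1+e^y)-\max(y,0)\le\log2$, the difference $\Phi/(Nt)-F(\mu)$ lies in the same interval. The claim follows because $\log2<1$. \eop

\section{Results}

\subsection{Isotropic inputs}

By a \emph{coupled rule} we mean any update of the form
\begin{equation}
\bm J^k(m+1)=\sum_lW_{kl}\bm J^l(m)+f_k\,\bm x(m),\qquad\sum_lW_{kl}=1 .
\label{coupled}
\end{equation}
The coefficients may depend on all inputs seen so far, on the initial vectors, and even on the teacher. This class contains arbitrary learning rates, mutual learning, momentum, and affine projection of order $K$. Rules without the constraint on $W$, such as weight decay, are covered by adding one student fixed at zero.

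\begin{theorem}\label{iso}
Let $\Sigma=I$ and $d=N-K+1$.

(a) With rule (\ref{rule}) and weights (\ref{weights}), $2N\epsilon_g$ is distributed as $(1+1/K)\chi_d^2\,\beta_1\cdots\beta_m$. The factors are independent, and each $\beta_j$ has the law $\mathrm{Beta}(\frac{d-1}2,\frac12)$. In particular,
\begin{equation}
\E\epsilon_g=\frac12\Big(1+\frac1K\Big)\Big(1-\frac{K-1}N\Big)\Big(1-\frac1{N-K+1}\Big)^m .
\label{exact}
\end{equation}
If $K/N\to\kappa\in(0,1)$ and $m/N\to t$, then in probability
\begin{equation}
\epsilon_g\to\tfrac12(1-\kappa)\,e^{-t/(1-\kappa)} .
\end{equation}

(b) No coupled rule with the same initial vectors has a smaller mean error, whatever weights $C_k$ it uses.

(c) Suppose a coupled rule starts all students at one vector independent of $\bm B$, and learns from $m+K$ examples. Then $\E\epsilon_g\ge\frac d{2N}(1-1/d)^{m+1}$.
\end{theorem}

\pf (a) Equation (\ref{rho}) with $A=I$ gives $\rho(0)^2\sim(1+1/K)\chi_d^2$. The hull keeps dimension $K-1$ almost surely, since the kernel $\mathbb R\bm x$ of $T$ is almost surely not parallel to it. Given the past, $Q\bm x/|Q\bm x|$ in Lemma \ref{step} is uniform on the unit sphere of a $d$-dimensional space containing $\bm e$. Each step therefore multiplies $\rho^2$ by an independent Beta variable, whose mean is $1-1/d$. Also $\E\beta^2/(\E\beta)^2=1+O(d^{-2})$, so the relative variance of $\epsilon_g$ is $O(1/N)$ in the stated limit.

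(b) Under Eq.~(\ref{coupled}) the new hull is contained in $\mathcal H+\mathbb R\bm x$. By Lemma \ref{step}, the conditional mean of $\rho^2$ is multiplied by at least $1-1/(N-\dim\mathcal H)$. This is at least $1-1/d$.

(c) Now $\E\rho(0)^2\ge N$, and $\dim\mathcal H\le\min(j,K-1)$ after $j$ steps. The first $K-1$ factors have product at least $d/N$. Each of the remaining $m+1$ factors is at least $1-1/d$. \eop

For fixed $K$, Eq.~(\ref{exact}) tends to Eq.~(\ref{HO}). Any weights fixed at time zero give the decay $(1-1/N)^m$, so for $K=\kappa N$ they lose at least a factor $e^{\kappa t/(1-\kappa)}$. Thus neither the factor of two nor the constancy of the optimal weights survives in this regime. By part (c), spending $K$ examples on initialization costs only the factor $(1+1/K)/(1-1/d)$, which tends to one.

\subsection{Arbitrary input distributions}

\begin{theorem}\label{any}
Let the inputs be independent copies of any nonzero random vector. Let $\Lambda_K$ be the sum of the $K$ smallest eigenvalues of $\E\,\hat{\bm x}\hat{\bm x}^T$. Let the initial vectors be independent with law $\mathcal N(0,\Gamma)$, where $\Gamma$ is positive definite. Then, for every fixed teacher,
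\begin{equation}
\E\rho(m)^2\le\Big(\bm B^T\Gamma^{-1}\bm B+\frac1K\Big)\,\tr\Gamma\,\,(1-\Lambda_K)^{m/K}.
\end{equation}
For $\bm B\sim\mathcal N(0,I)$, the term $\bm B^T\Gamma^{-1}\bm B$ can be replaced by $\|\Gamma^{-1}\|$.
\end{theorem}

\pf By Eq.~(\ref{rho}), $\E\rho^2=\E|QA\bm B|^2+\E\|QA\Gamma^{1/2}\|_F^2/K$. The first term is at most $\bm B^T\Gamma^{-1}\bm B\;\E\|QA\Gamma^{1/2}\|_F^2$. For a Gaussian teacher it is $\E\|QA\|_F^2\le\|\Gamma^{-1}\|\,\E\|QA\Gamma^{1/2}\|_F^2$.

Append one more Gaussian column to $Z$ to form $Z'$. Put $X=A\Gamma^{1/2}Z'$ and $G=X^TX$. Then $\E\|QA\Gamma^{1/2}\|_F^2=\E h^2$, where $h$ is the distance from the last column of $X$ to the span of the others.

If $A$ has rank below $K$, then $h=0$ almost surely. Otherwise $h^{-2}=(G^{-1})_{KK}$. Given $A$, the law of $G$ is invariant under orthogonal conjugation. So $h^{-2}$ is distributed as $\bm u^TG^{-1}\bm u$, with $\bm u$ an independent uniform unit vector in $\mathbb R^K$. Computing the volume of an ellipsoid in polar coordinates gives
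\[
\E_{\bm u}(\bm u^TG^{-1}\bm u)^{-K/2}=(\det G)^{1/2}.
\]
Jensen's inequality (an equality for $K=1$) now yields
\[
\E h^2\le\E(\det G)^{1/K}\le(\E\det G)^{1/K}.
\]

One step replaces $G$ by $G-X^T\hat{\bm x}\hat{\bm x}^TX$. This multiplies $\det G$ by $1-|P\hat{\bm x}|^2$, where $P$ projects onto the range of $X$. If $\det G>0$, then $P$ has rank $K$ and is independent of the new input. The conditional mean of $|P\hat{\bm x}|^2$ is then at least $\Lambda_K$. Finally, the Cauchy--Binet formula shows that $\E\det G(0)$ is $K!$ times the $K$th elementary symmetric function of the eigenvalues of $\Gamma$. This is at most $(\tr\Gamma)^K$. \eop

For $K=1$ this is the rate of Ref.~\cite{SV}. In general $(1-\Lambda_K)^{m/K}\le e^{-m\Lambda_K/K}$, so the rate stays positive when up to $K-1$ eigenvalues tend to zero.

The weights (\ref{weights}) are computable whenever the initial vectors are linear combinations of labelled inputs. Our Gaussian model is one such case. A consistent linear system of full column rank is another, if each student starts from a Gaussian combination of its rows.

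\subsection{Anisotropic Gaussian inputs}

Assume the setting of Sec.~\ref{limit}. For $0<\kappa<1$, let $r'_-$ and $r'_+$ be the left and right derivatives of $r$, and put
\begin{equation}
\mu^\pm(\kappa)=-\frac{2r'_\pm(\kappa)}{r(\kappa)} .
\end{equation}
By concavity $\mu^-\le\mu^+$, with equality except at countably many $\kappa$. We write $\mu(\kappa)$ for the common value.

\begin{theorem}\label{main}
Let $K/N\to\kappa\in(0,1)$ and $\delta>0$. For every sufficiently large $t$, the following hold as $N\to\infty$ with $m/N\to t$.

(a) With probability tending to one, $\mu^-(\kappa)-\delta\le\xi_K\le\mu^+(\kappa)+\delta$.

(b) With the weights (\ref{weights}), for all large $N$,
\begin{equation}
e^{-(\mu^+(\kappa)+\delta)t}\le\E\epsilon_g\le e^{-(\mu^-(\kappa)-\delta)t}.
\end{equation}
The lower bound holds for all weights, including weights chosen with knowledge of the teacher.
\end{theorem}

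\pf Choose
\[
\mu^--\delta<\mu_1<\mu_2<\mu^-,\qquad \mu^+<\mu_3<\mu_4<\mu^++\delta .
\]
Let $\kappa_2$ and $\kappa_3$ be maximizers in $\Omega(\mu_2)$ and $\Omega(\mu_3)$. Concavity of $\log r$ gives $\kappa_2<\kappa<\kappa_3$. The definition of $\Omega$ gives
\[
\Omega(\mu_2)-\Omega(\mu_1)\le(\mu_2-\mu_1)\kappa_2,\qquad\Omega(\mu_4)-\Omega(\mu_3)\ge(\mu_4-\mu_3)\kappa_3 .
\]
Let $\phi(\mu)$ be the fraction of indices $j$ with $\xi_j<\mu$. Then
\[
\phi(\mu_1)\le\frac{F(\mu_2)-F(\mu_1)}{\mu_2-\mu_1},\qquad\phi(\mu_4)\ge\frac{F(\mu_4)-F(\mu_3)}{\mu_4-\mu_3}.
\]
Put $\eta=\frac12\min(\kappa-\kappa_2,\kappa_3-\kappa)$, which does not depend on $t$. For all sufficiently large $t$, Lemma \ref{typical} shows that the event
\begin{equation}
\phi(\mu_1)\le\kappa-\eta,\qquad\phi(\mu_4)\ge\kappa+\eta
\label{good}
\end{equation}
has probability tending to one. This proves (a).

For (b), Eq.~(\ref{rho}) with $\Gamma=\Sigma$ gives
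\[
\E[\rho^2\,|\,A]=\E_Z\big[\|QA\|_F^2+\|QA\Sigma^{1/2}\|_F^2/K\big].
\]
Since $I-Q$ has rank at most $K-1$, the Eckart--Young theorem gives $\|QA\|_F^2\ge\sum_{j\ge K}\sigma_j^2$. On the event (\ref{good}), this sum is at least $(\eta-o(1))Ne^{-\mu_4t}$.

For the upper bound we use the second-moment estimate established in the proof of Theorem 10.5 of Ref.~\cite{HMT}. It states that if $Q$ projects onto the orthogonal complement of the range of $XZ$, where $X$ is a fixed matrix and $Z$ has $K-1$ standard Gaussian columns, then for $2\le k\le K-3$,
\[
\E_Z\|QX\|_F^2\le\Big(1+\frac k{K-k-2}\Big)\sum_{j>k}\sigma_j(X)^2 .
\]
Take $X=A\Sigma^{1/2}$ and $k=\lceil(\kappa-\eta)N\rceil$. On the event (\ref{good}), $\sigma_j(X)^2\le\lambda_{\max}e^{-\mu_1t}$ for $j>k$. Hence, for large $N$,
\[
\E[\rho^2\,|\,A]\le\Big(\frac1{\lambda_{\min}}+1\Big)\frac{2\lambda_{\max}}\eta\,Ne^{-\mu_1t}.
\]
Outside that event we still have $\E[\rho^2\,|\,A]\le2N$, so the complement contributes $o(N)$. Now apply Eq.~(\ref{sandwich}). All prefactors are independent of $t$, so for large $t$ they are absorbed by the margins in the choice of $\mu_1$ and $\mu_4$. \eop

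Thus $\mu(\kappa)$ is both the learning exponent of the ensemble and the $\kappa$-quantile of the Lyapunov spectrum of a single student.

The exponent is easy to evaluate. Suppose that $0<c<1$ and $\zeta$ solve
\begin{equation}
\zeta\int\frac\lambda D\,d\nu=1,\qquad\kappa=\frac12+\frac12\int\frac{\zeta-c\lambda}D\,d\nu .
\end{equation}
Then $(c,\zeta)$ is a saddle point in Eq.~(\ref{minmax}). Substitution gives $r=\frac12\int\lambda^2D^{-1}d\nu$, and $r'=-\zeta$ wherever $r$ is differentiable. Therefore
\begin{equation}
\mu(\kappa)=\frac{4\zeta}{\int\lambda^2D^{-1}\,d\nu}.
\end{equation}
For isotropic inputs, Eq.~(\ref{r}) gives $r^2=1-\kappa$ and $\mu=1/(1-\kappa)$, in agreement with Theorem \ref{iso}.

For any spectrum, the Cauchy--Schwarz inequality gives $s^2\le a(1-a)$, so $r^2\le1-\lambda_{\min}\kappa$. Concavity then gives $\mu^-\ge2(1-r)/(\kappa r)>0$. It follows that the exponent increases strictly with $\kappa$ and diverges as $\kappa\to1$.

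\subsection{Inputs with slow modes}

Let a fraction $p$ of the eigenvalues equal $\ell<1$, and let the others equal $\ell'=(1-p\ell)/(1-p)$. We call these modes slow and fast. As $\ell\to0$, the slow modes drop out of $a$ and $s$, and
\[
r(\kappa)^2\to\min\Big(1,\frac{1-\kappa}{1-p}\Big).
\]
The one-sided derivatives of convergent concave functions converge wherever the limit is differentiable. Hence
\begin{equation}
\lim_{\ell\to0}\mu^\pm(\kappa)=\frac1{1-\kappa}\qquad(\kappa>p).
\end{equation}
Once the students outnumber the slow modes, the ensemble learns at the optimal isotropic rate in this limit.

Storing recent examples does not have this effect. A \emph{window rule} starts from $\bm J=0$. At each step it moves to the nearest vector that fits the new example and a window of at most $K-1$ earlier examples. The windows follow a fixed schedule and contain only examples that the current vector is already constrained to fit. The single student, affine projection \cite{OU} and the block Kaczmarz method \cite{DR} are window rules.

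\begin{proposition}\label{sep}
Let $K/N\to\kappa$ with $p<\kappa<1-p$. There is $t_0>0$, depending only on $p$ and $\kappa$, such that every window rule has $\liminf_{N}\E\epsilon_g\ge p\ell/8$ for $t\le t_0/\ell$. The ensemble falls below this error at a time $t=O(\log(1/\ell))$ as $\ell\to0$.
\end{proposition}

\pf All implied constants depend only on $p$ and $\kappa$. The eigenvalues of $\E\,\hat{\bm x}\hat{\bm x}^T$ are $\lambda_i(1+o(1))/N$, so $\Lambda_K\ge\kappa-p$ for large $N$. Theorem \ref{any} and Eq.~(\ref{sandwich}) give $\E\epsilon_g\le(2/\ell)(1-\kappa+p)^{m/K}$ for the ensemble. This proves the second claim.

For a window rule, let $\bm e=\bm J-\bm B$ and let $\bm y$ be its slow part. Let $Q$ project onto the orthogonal complement of the window inputs. One step subtracts $(\bm e\cdot\bm x)Q\bm x/|Q\bm x|^2$ from $\bm e$. Put
\[
q=\frac{\bm e\cdot\bm x}{|Q\bm x|},\qquad q'=\frac{Q\bm y\cdot\bm x}{|Q\bm x|}.
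\]
Then $|\bm e|^2$ decreases by $q^2$, and $|\bm y|^2$ decreases by at most $2qq'\le\frac p2q^2+\frac2pq'^2$. So $V=|\bm y|^2-\frac p2|\bm e|^2$ decreases by at most $\frac2pq'^2$.

Consider the matrix whose columns are the window inputs. By the standard bounds on extreme singular values of Gaussian matrices \cite{DS}, with probability $1-o(1/N)$ its slow block has norm at most $3\sqrt\ell$, and its fast block has least singular value at least $(\sqrt{1-p}-\sqrt\kappa)/2$. On this event $|(I-Q)\bm y|^2=O(\ell)|\bm y|^2$, and hence $|\Sigma^{1/2}Q\bm y|^2=O(\ell)|\bm y|^2$.

The range of $Q$ contains a subspace of fast vectors of dimension at least $(1-p)N-K$. The conditional mean of $|Q\bm x|^{-4}$ is therefore $O(1)$. By the Cauchy--Schwarz inequality, the conditional mean of $q'^2$ on the above event is $O(\ell)|\bm y|^2/N$. We always have $q'^2\le|\bm y|^2\le|\bm B|^2$, and the event is independent of $\bm B$. Thus $\E q'^2\le O(\ell)+o(1)$.

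Since $\E V(0)=pN/2$, we obtain
\[
\E|\bm y|^2\ge\E V\ge N\big[p/2-O(\ell t)-o(1)\big].
\]
The first claim follows from $\epsilon_g\ge\ell|\bm y|^2/(2N)$. \eop

\section{Conclusion}

We have analyzed ensembles of independent linear perceptrons whose size may be proportional to the input dimension. The combination weights can be computed exactly from one extra number per student.

For isotropic inputs, the ensemble multiplies the learning exponent by $1/(1-\kappa)$, and no coupled rule of the form (\ref{coupled}) does better. For arbitrary inputs, the rate is at least the mean of the $K$ smallest eigenvalues. For anisotropic Gaussian inputs, the exponent is $-2r'(\kappa)/r(\kappa)$, with $r$ given by Eq.~(\ref{r}). In the linear model, this supplies a use of a large state space of the kind asked for in Ref.~\cite{Urb}.

The results assume noiseless labels and exact arithmetic. The system for the weights becomes ill conditioned as the students converge. Optimality is proved for isotropic inputs and coupled rules, and not for every algorithm that stores $KN$ numbers. For anisotropic inputs, the full curve at finite $t$ and the best coupled rule remain open.

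\end{document}
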